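\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
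\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{{\rm lc}}
\newcommand{\qc}{{\rm qc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[The Taylor bound for shape-memory polycrystals]{On the reliability of the Taylor bound for three-dimensional shape-memory polycrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the prediction of Bhattacharya \& Kohn that untextured polycrystals of a cubic-to-tetragonal shape-memory material have no recoverable strain. In the geometrically linear theory, we prove it for almost all orientations of the grains in any locally finite face-to-face tiling of space by convex polytopes. In contrast to the planar case, however, isotropy does not imply it. For every material that can undergo a single shear, we construct an isotropic polycrystal that recovers all small deviatoric strains, even when its Taylor bound is a point. The effect persists in the geometrically nonlinear theory. For three tetragonal wells with transformation strain $\delta$, a periodic polycrystal with finitely many grains per cell recovers all volume-preserving strains up to a fixed multiple of $|\delta|$, while its Taylor bound has size at most of order $\delta^2$.
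\end{abstract}

\maketitle

\section{Introduction}

A single crystal of a shape-memory alloy recovers, on heating, the strains that it can produce by rearranging its martensitic variants. In a polycrystal, differently oriented grains have to deform together, and much of this ability may be lost. The simplest estimate of what remains is the Taylor bound, the set of strains that every grain can recover on its own. This paper asks to what extent a trivial Taylor bound forces a three-dimensional polycrystal to be rigid.

The question goes back to Bhattacharya \& Kohn~\cite{BK96,BK97}, who proposed the Taylor bound as an indicator of polycrystalline shape-memory behavior. For cubic-to-tetragonal and cubic-to-trigonal materials without special texture, it predicts that no strain is recoverable. As the bound is only an inner one, this prediction needs a proof. One is given in~\cite{BK97} for a planar two-variant material, whose polycrystals are rigid as soon as they have sufficient symmetry. Kohn \& Niethammer~\cite{KN00} showed that, in the nonlinear version of that model, the recoverable strain is at most of the order of the $3/2$ power of the transformation strain. Further planar examples and computations can be found in~\cite{BS05,CB05}. For related model problems in plasticity, we refer to~\cite{KL98} and, in three dimensions, to~\cite{GK03}.

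Less is known about three-dimensional elasticity. For three tetragonal wells in the nonlinear theory, Dolzmann \& Kirchheim~\cite{DK03} found a small neighborhood of the rotations that is recoverable in every polycrystal. Recently, Ball \& Galanopoulou~\cite{BG26} derived outer bounds on the nonlinear Taylor set and proved that two simple laminates generically cannot meet at a grain boundary. To our knowledge, it has remained open whether isotropic or generic cubic-to-tetragonal polycrystals are rigid in the linear theory.

We answer both questions, starting from the work of Engl \& Kreisbeck~\cite{EK22} on planar single-slip plasticity. To exceed the Taylor bound, they first solve a homogeneous differential inclusion into a union of rotated single-crystal sets, and only afterwards read off the grains from the solution. Here, one texture has to serve a five-dimensional set of strains. We therefore apply their idea to the linear map that sends the macroscopic strain to the microscopic one. Our rigidity result takes up the other theme of~\cite{EK22}, outer bounds from rank-one compatibility, which we use on all facets of an interior grain at once.

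\subsection{Setup of the problem}
Let $\Sbb$ be the space of symmetric trace-free $3\times3$ matrices, and $\Dcal\subset\Sbb$ the subspace of diagonal ones. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $e(u)=\frac12(\nabla u+\nabla u^T)$. In the geometrically linear theory, a material is described by the closed set $\Mcal\subset\Sbb$ of strains that a single crystal can recover. For cubic-to-tetragonal and cubic-to-trigonal transformations with parameter $\delta\ne0$, these are the convex hulls
\begin{align*}
\Mcal^{\rm tet}=\{\delta(3e_i\otimes e_i-I):i=1,2,3\}^{\rm co}\subset\Dcal,\qquad
\Mcal^{\rm tri}=\{\delta(v\otimes v-I):v\in\{\pm1\}^3\}^{\rm co},
\end{align*}
of dimension two and three. Both satisfy, with $\gamma=2|\delta|$, the condition
\begin{align}\label{shear}
\{t\,s\odot m:|t|\le\gamma\}\subset\Mcal\quad\text{for some $\gamma>0$ and orthonormal $s,m\in\R^3$.}
\end{align}
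Indeed, one can take $s,m=(e_1\pm e_2)/\sqrt2$ in the first case and $s=e_1$, $m=e_2$ in the second.

A polycrystal $(\Omega,R_\ast)$ consists of an open set $\Omega\subset\R^3$, partitioned up to a null set into at most countably many open grains, and a texture $R_\ast:\Omega\to\SO(3)$ that is constant on each grain. Its stress-free displacements are the solutions $u\in H^1_{\rm loc}(\Omega;\R^3)$ to
\begin{align}\label{inclusion}\tag{$P_\Mcal$}
e(u)(x)\in R_\ast(x)\Mcal R_\ast^T(x)\quad\text{for a.e.~}x\in\Omega.
\end{align}
For $\Omega=\R^3$, the recoverable strains are the macroscopic strains of these solutions,
\begin{align*}
\Fcal_\Mcal(R_\ast)=\{E\in\Sbb:\text{some solution $u$ satisfies $\eps u(x/\eps)\to Ex$ in $L^2_{\rm loc}$ as $\eps\to0$}\}.
\end{align*}
Affine solutions give the Taylor bound $\Tcal_\Mcal(R_\ast)=\bigcap_R R\Mcal R^T\subset\Fcal_\Mcal(R_\ast)$, where $R$ runs through the orientations of the grains. A random texture is called isotropic if $x\mapsto QR_\ast(Q^Tx)$ has the same law as $R_\ast$ for all $Q\in\SO(3)$.

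The prediction of~\cite{BK96,BK97} can be made precise in two natural ways, the first being the analogue of the planar theorem.
\begin{itemize}
\item[(Q1)] Is $\Fcal_{\Mcal^{\rm tet}}(R_\ast)=\{0\}$ for every stationary, ergodic and isotropic texture?
\item[(Q2)] Is $\Fcal_{\Mcal^{\rm tet}}(R_\ast)=\{0\}$ if the grains are given and their orientations are generic?
\end{itemize}

In the geometrically nonlinear theory, the tetragonal wells are, up to a dilation,
\begin{align*}
\Kcal_\delta=\bigcup_{i=1}^3\SO(3)\exp\bigl(\delta(3e_i\otimes e_i-I)\bigr)\subset\Sl(3),
\end{align*}
and a single crystal recovers the quasiconvex hull $\Kcal_\delta^\qc$. For a $\Z^3$-periodic texture, let $\Fcal_\delta(R_\ast)$ be the set of all $F\in\R^{3\times3}$ for which there is a Lipschitz map $y$ such that $y-Fx$ is periodic and $\nabla y\in\Kcal_\delta^\qc R_\ast^T$ almost everywhere. The corresponding Taylor bound is $\Tcal_\delta(R_\ast)=\bigcap_R\Kcal_\delta^\qc R^T$.

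\subsection{Overview of the main results}
The answer to (Q1) is negative, for every material that admits a shear.

\begin{theorem}[A flexible isotropic polycrystal]\label{theo:flexible}
There is an absolute constant $c>0$ with the following property. If $\Mcal$ satisfies~\eqref{shear}, then there exists a stationary, ergodic and isotropic random polycrystal $(\R^3,R_\ast)$, depending only on $s$ and $m$, whose grains are convex polytopes and for which almost surely
\begin{align*}
\{E\in\Sbb:|E|\le c\gamma\}\subset\Fcal_\Mcal(R_\ast).
\end{align*}
If $\Mcal$ does not span $\Sbb$, as is the case for $\Mcal^{\rm tet}$ and $\Mcal^{\rm tri}$, then $\Tcal_\Mcal(R_\ast)=\{0\}$ almost surely.
\end{theorem}

For $\Mcal^{\rm tet}$ and $\Mcal^{\rm tri}$, the radius is optimal up to a constant, since no recoverable strain has a norm above $\max_{M\in\Mcal}|M|$. The choice $\Mcal=\R\,s\odot m$ shows that a single slip system can make an isotropic polycrystal fully ductile in linearized plasticity. By comparison, the classical von Mises criterion asks for five independent systems, and self-consistent estimates indicate that four can be enough~\cite{Hut77}.

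The grains in Theorem~\ref{theo:flexible} are not locally finite, although they can be made so at an arbitrarily small cost in energy, see Remark~\ref{rem:finite}. They are also carefully matched to their orientations. The positive answer to (Q2) shows that this kind of behavior is exceptional.

\begin{theorem}[Generic rigidity]\label{theo:rigid}
Let $0\in\Mcal\subset\Dcal$, and let the grains $(\Omega_k)_{k\in\N}$ form a locally finite face-to-face tiling of $\R^3$ by bounded convex polytopes. For almost every choice of their orientations with respect to the product of the Haar measures, all solutions to~\eqref{inclusion} satisfy $e(u)=0$. In particular, $\Fcal_\Mcal(R_\ast)=\Tcal_\Mcal(R_\ast)=\{0\}$.
\end{theorem}

This covers cubic grids and Poisson--Voronoi tessellations with independent, uniformly distributed orientations. No assumption is made on the microstructure within the grains.

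Our last result shows that the flexibility found above is caused neither by the linearization nor by the accumulation of grains.

\begin{theorem}[Non-optimal scaling of the Taylor bound]\label{theo:nonlinear}
There are absolute constants $c,c'>0$ such that for every $0<|\delta|\le1$ there exist $L\in\N$ and a $\Z^3$-periodic texture $R_\ast$, constant on the cubes of the grid $L^{-1}\Z^3$, with
\begin{align*}
\Fcal_\delta(R_\ast)&\supset\{F\in\Sl(3):\dist(F,\SO(3))\le c|\delta|\},\\
\Tcal_\delta(R_\ast)&\subset\{F\in\Sl(3):\dist(F,\SO(3))\le c'\delta^2\}.
\end{align*}
\end{theorem}

A fixed fraction of the transformation strain is thus recoverable in all directions, in contrast to the planar bound of order $|\delta|^{3/2}$ for symmetric polycrystals in~\cite{KN00}.

Section~\ref{sec:prelim} provides tools on lamination and compatibility. The three theorems are then proved in Sections~\ref{sec:flexible}, \ref{sec:rigid} and~\ref{sec:nonlinear}, in this order. The appendix contains the estimates on $\Kcal_\delta^\qc$ that we need.

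\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Matrices carry the Frobenius product $A:B$ and norm $|A|$, and $I$ is the identity matrix. The divergence of a matrix field is taken row by row, and $\Tbb=\R/\Z$. The symbol $\lesssim$ stands for an inequality up to an absolute constant, whereas constants in $O(\cdot)$ may depend on objects fixed beforehand. A frame is an orthonormal basis of $\R^3$.

For $n\in\R^3\setminus\{0\}$, we consider the two-dimensional space
\begin{align*}
\Vcal_n=\{a\odot n:a\cdot n=0\}\subset\Sbb
\end{align*}
and call its non-zero elements shears. Let $\Lcal=\Lin(\Sbb,\Sbb)$, with operator norm $\|\cdot\|$ and identity $\Id$, and define
\begin{align*}
\Lambda&=\{P\in\Lcal:\text{the range of $P$ lies in $\Vcal_n$ for some $n$}\},\\
\Zcal&=\{P\in\Lcal:\text{the range of $P$ lies in $\R M$ for some shear $M$}\}.
\end{align*}
The lamination hull of $\Acal\subset\Lcal$ is $\Acal^\lc=\bigcup_k\Acal^{(k)}$, where $\Acal^{(0)}=\Acal$ and $\Acal^{(k+1)}$ is the union of the segments $[P_1,P_2]$ with $P_1,P_2\in\Acal^{(k)}$ and $P_1-P_2\in\Lambda$.

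\subsection{Technical tools and auxiliary results}
It is immediate that $(\Acal^\lc)^\lc=\Acal^\lc$ and that $\Acal^\lc$ is open if $\Acal$ is. Since $\Lambda P\subset\Lambda$ for all $P\in\Lcal$, we also have
\begin{align}\label{compose}
\Id\in\Acal^\lc\quad\Longrightarrow\quad P\in\{TP:T\in\Acal\}^\lc\quad\text{for all }P\in\Lcal.
\end{align}
Laminates can therefore be composed. All of ours are built from one operation.

\begin{definition}[Splitter]\label{def:splitter}
Let $w,w'\in\Vcal_n$, and let $\lambda,\lambda'$ be linear functionals on $\Sbb$ with $\lambda(w)=\lambda'(w')=1$ and $\lambda(w')=\lambda'(w)=0$. The associated splitter with normal $n$ is the family of operators
\begin{align*}
S(p,p')E=E+(p-1)\lambda(E)w+(p'-1)\lambda'(E)w',\qquad p,p'\in\R.
\end{align*}
\end{definition}

The operator $S(p,p')$ multiplies $\lambda$ by $p$ and $\lambda'$ by $p'$, and it preserves every functional that vanishes on $w$ and $w'$. Moreover, $\Id\in\{S(2,0),S(0,2)\}^\lc$.

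To turn laminates into displacements, we use potentials, by which we mean smooth maps $A$ on $\R^3$ with values in $\Lin(\Sbb,\R^{3\times3}_{\rm skew})$. The field $\Div(AE)$ is divergence-free for each $E\in\Sbb$, so that
\begin{align*}
(\Ecal A)(x)E=e\bigl(\Div(AE)\bigr)(x)
\end{align*}
defines an element $(\Ecal A)(x)\in\Lcal$, which depends linearly on $\nabla^2A(x)$. The following lemma is a version of the usual building block of convex integration, cf.~\cite{Kir03,MS99}.

\begin{lemma}\label{lem:oscillation}
Let $\Acal\subset\Lcal$ be such that $\Acal^\lc$ is open. Let $P\in\Acal^\lc$, $\kappa\in(0,1)$, and let $\omega\subset\R^3$ be open and bounded. Then there are a potential $A$ with compact support in $\omega$ and finitely many disjoint open convex polytopes in $\omega$, of total measure at least $\kappa|\omega|$, such that $P+\Ecal A\in\Acal^\lc$ everywhere and $P+\Ecal A$ is a constant element of $\Acal$ on each polytope.
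\end{lemma}

\begin{proof}
We use induction on the index $k$ with $P\in\Acal^{(k)}$. For $k=0$, take $A=0$. Now let $P=\theta P_1+(1-\theta)P_2$ with $\theta\in(0,1)$, $P_1,P_2\in\Acal^{(k-1)}$ and $(P_1-P_2)E=a(E)\odot n$, where $|n|=1$ and $a\in\Lin(\Sbb,n^\perp)$.

Choose $\zeta\in C_c^\infty(\omega;[0,1])$ equal to one on finitely many disjoint cubes of total measure at least $\kappa^{1/3}|\omega|$. Choose $H\in C^\infty(\Tbb)$ such that $-\theta\le H''\le1-\theta$ and the two extreme values are taken on two intervals of total length at least $\kappa^{1/3}$. The potential
\begin{align*}
A(x)E=N^{-2}\zeta(x)H(Nn\cdot x)\bigl(a(E)\otimes n-n\otimes a(E)\bigr)
\end{align*}
satisfies $\Ecal A=\zeta H''(Nn\cdot x)(P_1-P_2)+O(N^{-1})$, with no error term in the cubes. As $[P_1,P_2]$ is a compact subset of $\Acal^\lc$, we get $P+\Ecal A\in\Acal^\lc$ for large $N$. Moreover, $P+\Ecal A$ equals $P_1$ or $P_2$ on finitely many intersections of a cube with a slab. For large $N$, these have total measure at least $\kappa^{3/4}|\omega|$. It remains to apply the induction hypothesis with $\kappa^{1/4}$ in each of them and to add the potentials.
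\end{proof}

Finally, we record the form of the Hadamard jump condition that is used below.

\begin{lemma}\label{lem:jump}
Let $B$ be a disc in a plane with unit normal $\nu$, and let $u$ be of class $H^1$ in a neighborhood of $\overline B$ in $\R^3$. If $\sigma$ is a symmetric matrix with $\sigma\nu=0$ and $\psi\in C_c^\infty(B)$, then
\begin{align*}
t\mapsto\int_B\psi(x)\,\sigma:e(u)(x+t\nu)\dd\mathcal H^2(x)
\end{align*}
agrees almost everywhere near $t=0$ with a continuous function.
\end{lemma}

\begin{proof}
Only tangential derivatives occur in $\sigma:e(u)$, so the integral equals $-\int_Bu(x+t\nu)\cdot\sigma\nabla\psi(x)\dd\mathcal H^2(x)$. The traces $u(\cdot+t\nu)\in L^2(B;\R^3)$ depend continuously on $t$.
\end{proof}

\section{An isotropic polycrystal that recovers all small strains}\label{sec:flexible}

\subsection{Laminating the identity}
We aim to show that $\Id\in\Zcal^\lc$, that is, lamination can reduce the dimension of the range from five to one. Hierarchical laminates with a prescribed number of easy modes were designed by Milton \& Cherkaev~\cite{MC95} from a stiff and a soft phase, whereas we have only rotated copies of one crystal at our disposal. For a frame $a=(a_1,a_2,a_3)$, let
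\begin{align*}
\Ocal_a=\{E\in\Sbb:Ea_1\cdot a_1=Ea_2\cdot a_2=0\}=\operatorname{span}\{a_1\odot a_2,\,a_1\odot a_3,\,a_2\odot a_3\}.
\end{align*}
The step from five dimensions to three rests on the following observation.

\begin{lemma}[Two frames]\label{lem:frames}
Let $a,b$ be frames with $a_k\cdot b_l\ne0$ for all $k,l$. For $i,j\in\{1,2\}$, set $\alpha_i(E)=Ea_i\cdot a_i$ and $\beta_j(E)=Eb_j\cdot b_j$. Then $\Ocal_a\cap\Ocal_b$ is a line, and there are four splitters $S_{ij}$, with normals $a_{3-i}\times b_{3-j}$, such that the product $T$ of the operators $S_{ij}(p_{ij},p'_{ij})$ fixes this line pointwise and satisfies
\begin{align}\label{products}
\alpha_i\circ T=p_{i1}p_{i2}\,\alpha_i,\qquad\beta_j\circ T=p'_{1j}p'_{2j}\,\beta_j.
\end{align}
If $p_{ij}p'_{ij}=0$ for all $i,j$, then the range of $T$ lies in $\Ocal_a$ or in $\Ocal_b$.
\end{lemma}

\begin{proof}
Fix $i,j$ and let $n=a_{3-i}\times b_{3-j}$. The functional $\beta_j$ vanishes on $b_{3-j}\odot n\in\Vcal_n$ because $b_1\cdot b_2=0$, and so do $\beta_{3-j}$ and $\alpha_{3-i}$ by the choice of $n$. On the other hand,
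\begin{align*}
\alpha_i(b_{3-j}\odot n)=(a_i\cdot b_{3-j})(a_i\cdot n)=\pm(a_i\cdot b_{3-j})(a_3\cdot b_{3-j})\ne0.
\end{align*}
Symmetrically, $\beta_j$ is the only one of the four functionals that does not vanish on $a_{3-i}\odot n\in\Vcal_n$. In particular, the four functionals are linearly independent, and their common kernel $\Ocal_a\cap\Ocal_b$ is a line.

Let $S_{ij}$ be the splitter given by $\lambda=\alpha_i$, $\lambda'=\beta_j$ and suitable multiples $w,w'$ of these two shears. It fixes the line pointwise and preserves $\alpha_{3-i}$ and $\beta_{3-j}$, which gives~\eqref{products}. For the last claim, suppose that $\alpha_i\circ T\ne0$ for some $i$. Then $p'_{i1}=p'_{i2}=0$, and hence $\beta_1\circ T=\beta_2\circ T=0$.
\end{proof}

The errors caused by a laminate are corrected by laminating again, infinitely often. To keep the strains bounded in this process, we need laminates that hardly change one prescribed shear.

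\begin{lemma}\label{lem:key}
For every shear $M$ and every $\eps>0$, there is a finite set $\Acal\subset\Zcal$ such that $\Id\in\Acal^\lc$ and $|TM-M|\le\eps$ for all $T\in\Acal$.
\end{lemma}

\begin{proof}
After scaling and rotating, we may assume that $M=e_1\odot e_2$. Let $\rho>0$ be small. In each step below, every operator obtained so far is multiplied from the left by the members of a finite set whose lamination hull contains $\Id$. By~\eqref{compose}, $\Id$ then remains in the hull of the products.
\medskip

\textit{Step 1: Perturbation of $M$.} Take a linear functional $\ell$ with $\ell(M)=1$. We start with the two operators $E\mapsto E\pm\rho\,\ell(E)(e_1+e_2)\odot e_3$, whose difference lies in $\Lambda$ and whose mean is $\Id$. Each of them maps $M$ to a matrix $M'$ with $|M'-M|\lesssim\rho$ whose diagonal entries vanish and whose other entries do not.
\medskip

\textit{Step 2: Reduction to three dimensions.} Consider the map $\SO(3)\to\Dcal$ that sends $Q$ to the diagonal part of $Q^TM'Q$. Its differential at $I$ maps a skew matrix $W$ to
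\begin{align*}
2\diag(z_2-z_3,\,z_3-z_1,\,z_1-z_2),\qquad z=(M'_{23}W_{23},\,M'_{31}W_{31},\,M'_{12}W_{12}).
\end{align*}
The differential is onto, and its kernel is spanned by a matrix $W$ all of whose off-diagonal entries are non-zero. By the implicit function theorem, the map vanishes along a curve $Q(t)=I+tW+o(t)$. For small $t\ne0$, no entry of $Q(t)$ is zero and $|Q(t)-I|\le\rho$.

Let $a$ be the standard frame and $b$ the frame of the columns of $Q(t)$, so that $M'\in\Ocal_a\cap\Ocal_b$. We use the sixteen products from Lemma~\ref{lem:frames} with $(p_{ij},p'_{ij})\in\{(2,0),(0,2)\}$. They fix $M'$, and each has its range in $\Ocal_f$ for some $f\in\{a,b\}$.
\medskip

\textit{Step 3: Reduction to two dimensions.} Take the splitter with $w=f_1\odot f_3$, $w'=f_2\odot f_3$, $\lambda(E)=2Ef_1\cdot f_3$ and $\lambda'(E)=2Ef_2\cdot f_3$. Then $S(2,0)\Ocal_f=\Vcal_{f_1}$ and $S(0,2)\Ocal_f=\Vcal_{f_2}$. Since $|\lambda(M')|+|\lambda'(M')|\lesssim\rho$, each of these two operators maps $M'$ to a matrix $M''$ with $|M''-M|\lesssim\rho$.
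\medskip

\textit{Step 4: Reduction to one dimension.} The range now lies in a space $\Vcal_n$ that contains $M''\ne0$. Choose $Z\in\Vcal_n$ orthogonal to $M''$ with $|Z|=\rho$, and take a splitter with $w=M''+Z$ and $w'=M''-Z$. Then $S(2,0)$ maps $\Vcal_n$ onto $\R w$ and $M''$ to $w$, and $S(0,2)$ does the same with $w'$.

The resulting products $T$ belong to $\Zcal$ and satisfy $|TM-M|\lesssim\rho$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\Zcal_r=\{P\in\Zcal:\|P\|<r\}$. The set $\Zcal_r^\lc$ is open for all $r>0$, and it contains $\Id$ if $r$ is large.
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lem:key}. For the first, let $P_0\in\Zcal_r$ and write $P_0E=\ell(E)M$ with a shear $M$ of norm one. Choose $\eps>0$ with $(1+\eps)\|P_0\|<r$, and let $\Acal$ be as in Lemma~\ref{lem:key}. Then $\|TP_0\|<r$ for the finitely many $T\in\Acal$. For $P$ close to $P_0$, all the operators $TP$ therefore lie in $\Zcal_r$, and~\eqref{compose} gives $P\in\Zcal_r^\lc$.

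Hence, $\Zcal_r$ is contained in the interior $\Ucal$ of $\Zcal_r^\lc$. It follows that $\Zcal_r^\lc=\Ucal^\lc$, which is open.
\end{proof}

\subsection{Construction of the texture}
From now on, $r$ is a fixed absolute constant with $\Id\in\Zcal_r^\lc$. As in~\cite[Section~5]{EK22}, the displacements are constructed first, and the grains are read off from them.

\begin{proposition}[Affine boundary values]\label{prop:dirichlet}
Let $\Omega\subset\R^3$ be open and bounded, and let $s,m$ be orthonormal. There are a polycrystal $(\Omega,R_\ast)$, whose grains are convex polytopes, and a linear map $\Sbb\ni E\mapsto\varphi_E\in\bigcap_{1<p<\infty}W_0^{1,p}(\Omega;\R^3)$ such that
\begin{align*}
E+e(\varphi_E)=t_E\,R_\ast(s\odot m)R_\ast^T\quad\text{a.e.~in }\Omega,
\end{align*}
where the function $t_E$ is constant on each grain and $|t_E|\le\sqrt2\,r|E|$.
\end{proposition}

\begin{proof}
\textit{Step 1: Iteration.} We construct potentials $A_k$ with compact support in $\Omega$, and increasing finite families of disjoint open convex polytopes in $\Omega$ with unions $G_k$, such that:
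\begin{itemize}
\item[$(i)$] $P_k=\Id+\Ecal A_k$ takes values in $\Zcal_r^\lc$;
\item[$(ii)$] $P_k$ is a constant element of $\Zcal_r$ on each polytope of the $k$-th family, and $P_{k+1}=P_k$ on $G_k$;
\item[$(iii)$] $|\Omega\setminus G_k|\le(31/32)^k|\Omega|$.
\end{itemize}
Let $A_0=0$ and $G_0=\emptyset$. Given $A_k$ and a small $h>0$, choose finitely many disjoint cubes of side $h$ in $\Omega\setminus\overline{G_k}$ that fill at least half of this set. In each cube, replace $A_k$ by $A_k+\zeta(\tilde A-A_k)$. Here, $\tilde A$ is the second-order Taylor polynomial of $A_k$ at the center, and $\zeta$ is a cut-off function for the cube with $|\nabla^j\zeta|\lesssim h^{-j}$ for $j\le2$ that equals one on the concentric cube of side $h/2$.

This changes $P_k$ by $O(h)$ and makes it constant on the smaller cubes. The image of $P_k$ is a compact subset of the open set $\Zcal_r^\lc$, so $(i)$ is preserved if $h$ is small. We then apply Lemma~\ref{lem:oscillation} with $\Acal=\Zcal_r$ and $\kappa=\frac12$ in each of the smaller cubes and add the potentials to obtain $A_{k+1}$. The new polytopes fill at least the fraction $\frac12\cdot\frac18\cdot\frac12$ of $\Omega\setminus G_k$.
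\medskip

\textit{Step 2: Passage to the limit.} We have $\|P_k\|<r$, and the sequence $(P_k(x))_k$ is eventually constant for a.e.~$x\in\Omega$. Hence, $(P_k)_k$ converges in $L^p(\Omega)$ for all $p<\infty$. By Korn's inequality, $\Div(A_kE)$ converges in $W_0^{1,p}(\Omega;\R^3)$ for $1<p<\infty$ to a limit $\varphi_E$, which is linear in $E$.

We take all the polytopes as grains. On each of them, the limit of $P_k$ has the form $E\mapsto t_E\,a\odot n$ with orthonormal vectors $a,n$ that do not depend on $E$. Since $|a\odot n|=1/\sqrt2$, it holds that $|t_E|\le\sqrt2\,r|E|$. The orientation of the grain is chosen as the rotation that maps $s$ to $a$ and $m$ to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:flexible}]
Let $R_0$ and $\varphi_E$ be the texture and the fields of Proposition~\ref{prop:dirichlet} for the cube $(0,1)^3$. Consider the Voronoi tessellation of a homogeneous Poisson process whose points $z$ are marked with independent Haar-distributed rotations $Q$. Up to a null set, the cell of $z$ is the disjoint union of the maximal cubes of the form
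\begin{align*}
z+2^{-k}Q\bigl(j+(0,1)^3\bigr),\qquad k\in\N\cup\{0\},\ j\in\Z^3,
\end{align*}
that it contains. On such a cube, we write $\xi=2^kQ^T(x-z)-j$ and set
\begin{align*}
R_\ast(x)=QR_0(\xi),\qquad u(x)=Ex+2^{-k}Q\varphi_{Q^TEQ}(\xi).
\end{align*}
The definition of $R_\ast$ commutes with translations and rotations, so the texture inherits stationarity, ergodicity and isotropy from the marked process.

Since the fields $\varphi_{Q^TEQ}$ vanish on the boundary of the unit cube and are bounded in $W^{1,4}$ uniformly in $Q$, we have $u\in H^1_{\rm loc}(\R^3;\R^3)$, and $u-Ex$ is bounded. In particular, $\eps u(x/\eps)\to Ex$. Moreover, $e(u)=t\,R_\ast(s\odot m)R_\ast^T$ with $|t|\le\sqrt2\,r|E|$. In view of~\eqref{shear}, this proves the first claim with $c=1/(\sqrt2\,r)$.

By isotropy, $R_\ast(0)$ is Haar-distributed, and by ergodicity the orientations of the grains are almost surely dense in $\SO(3)$. As $\Mcal$ is closed, $\Tcal_\Mcal(R_\ast)=\bigcap_{R\in\SO(3)}R\Mcal R^T$. The span of this set is a rotation-invariant subspace of $\operatorname{span}\Mcal$. The only invariant subspaces of $\Sbb$ are $\{0\}$ and $\Sbb$, which gives the second claim.
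\end{proof}

\begin{remark}[The number of grains]\label{rem:finite}
$a)$ If $\Omega$ is a cube, finitely many polytopes cannot suffice in Proposition~\ref{prop:dirichlet}. Otherwise, some grain with orientation $R$ would border on an open part of a face, with normal $\nu$, say. Choose a symmetric $\sigma\ne0$ with $\sigma\nu=0$ that is orthogonal to $R(s\odot m)R^T$, and extend $\varphi_E$ by zero. Lemma~\ref{lem:jump} gives $\sigma:E=0$ for all $E\in\Sbb$, which is impossible because $\sigma$ is not a multiple of $I$. This is the counterpart of the obstruction at boundary grains in~\cite[Section~4]{EK22}.
\smallskip

$b)$ Enumerate the grains of $R_0$. In each Voronoi cell, keep only the first $l$ grains of the cubes with $k\le l$, and give the remainder of the cell the orientation $Q$. The resulting texture $R_l$ is stationary, ergodic and isotropic, and it has locally finitely many polyhedral grains. For $|E|\le c\gamma$, the same displacement $u$ has the mean energy density
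\begin{align*}
\mathbb E\bigl[\dist^2\bigl(e(u)(0),R_l(0)\Mcal R_l^T(0)\bigr)\bigr]\le r^2|E|^2\,\mathbb P\bigl(R_l(0)\ne R_\ast(0)\bigr)\to0\quad\text{as }l\to\infty.
\end{align*}
Thus, even among locally finite isotropic polycrystals, the macroscopic energy at such strains has no positive lower bound that is independent of the texture. We do not know whether the value zero can be attained in this class.
\end{remark}

\section{Rigidity resulting from generic grain boundaries}\label{sec:rigid}

\subsection{Single grains and single facets}
Let $\Ncal=\{e_i\pm e_j:i<j\}$ be the set of the six twin normals, and write $M_n=e_i\otimes e_i-e_j\otimes e_j$ for $n=e_i\pm e_j\in\Ncal$. The decomposition of diagonal strains into one-dimensional waves is known, see Capella \& Otto~\cite{CO12} and Simon~\cite{Sim21}. We include a short proof, since we need it on the whole of a convex grain.

\begin{lemma}\label{lem:waves}
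Let $G\subset\R^3$ be open and convex, and let $u\in H^1(G;\R^3)$ satisfy $e(u)\in\Dcal$ almost everywhere. Then
\begin{align}\label{waves}
e(u)(x)=\sum_{n\in\Ncal}f_n(x\cdot n)M_n+q(x)\quad\text{in }G,
\end{align}
with distributions $f_n$ on $I_n=\{x\cdot n:x\in G\}$ and a $\Dcal$-valued polynomial $q$ of degree at most two.
\end{lemma}

\begin{proof}
For $e(u)=\diag(d_1,d_2,d_3)$, the Saint-Venant conditions read
\begin{align}\label{venant}
\partial_i\partial_jd_k=0,\qquad\partial_j^2d_i+\partial_i^2d_j=0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{align}
For $i<j$, set $p_{ij}=\partial_i\partial_jd_i$, which equals $-\partial_i\partial_jd_j$ because the trace vanishes. Then $\partial_kp_{ij}=0$ and $(\partial_i^2-\partial_j^2)p_{ij}=0$. As $G$ is convex, $(\partial_i\pm\partial_j)p_{ij}$ depends only on $x\cdot n$ for $n=e_i\pm e_j$, and we write it as $\pm2f_n'''(x\cdot n)$.

The wave $f_n(x\cdot n)M_n$ solves~\eqref{venant}. It reproduces this one of the six expressions $(\partial_i\pm\partial_j)p_{ij}$ and contributes nothing to the other five. After subtracting all six waves, we are thus left with a trace-free solution to~\eqref{venant} for which all $p_{ij}$, and hence all mixed second derivatives, are constant. For this solution, $\partial_j^3d_i=-\partial_i(\partial_i\partial_jd_j)=0$ if $i\ne j$, and then $\partial_i^3d_i=0$ by the trace condition. So all its third derivatives vanish.
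\end{proof}

Next, we describe the constraint that a neighboring grain imposes. For a unit vector $\nu$, let $X_\nu$ be the three-dimensional space of symmetric matrices $\sigma$ with $\sigma\nu=0$. The orthogonal projection onto $X_\nu$ is $\pi A=\Pi A\Pi$, where $\Pi=I-\nu\otimes\nu$. Fix a basis $A_1,A_2$ of $\Dcal$ and an orientation of $X_\nu$. For $R\in\SO(3)$, let $\sigma_\nu(R)$ be the vector product in $X_\nu$ of $\pi(RA_1R^T)$ and $\pi(RA_2R^T)$. This matrix depends polynomially on $R$ and is orthogonal to $R\Dcal R^T$.

\begin{lemma}\label{lem:neighbor}
If $\nu$ is not parallel to a twin normal and $A\in\Dcal\setminus\{0\}$, then $\sigma_\nu(R):A\ne0$ for a.e.~$R\in\SO(3)$.
\end{lemma}

\begin{proof}
First, $\pi A\ne0$. Otherwise, $A=a\odot\nu$ for some $a$. Being singular, $A$ would be a multiple of some $M_n=(e_i+e_j)\odot(e_i-e_j)$, and $\nu$ would be parallel to $e_i+e_j$ or $e_i-e_j$.

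An analytic function on $\SO(3)$ that does not vanish identically is non-zero almost everywhere. It therefore suffices to show that the matrices $\sigma_\nu(R)$ span $X_\nu$. If $Re_3=\nu$, then $\sigma_\nu(R)$ is a non-zero multiple of $Re_1\odot Re_2$, and these matrices span the trace-free part of $X_\nu$. If $R(1,1,1)^T=\sqrt3\,\nu$, then $\pi$ is injective on $R\Dcal R^T$ by the first paragraph, and $\tr(\pi B)=-B\nu\cdot\nu=0$ for $B\in R\Dcal R^T$. In this case, $\sigma_\nu(R)$ is a non-zero multiple of $\Pi$.
\end{proof}

\subsection{Application to polycrystals}

\begin{proof}[Proof of Theorem~\ref{theo:rigid}]
There are countably many grains, so it is enough to prove that $e(u)=0$ in one grain $G$, outside a null set of orientations that does not depend on $u$.
\medskip

\textit{Step 1: Generic conditions.} We work in the crystal coordinates of $G$, and denote by $\nu_\Gamma$ the outer unit normal of a facet $\Gamma$ of $G$. For almost every orientation of $G$, no edge of $G$ is orthogonal to a twin normal, and
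\begin{align}\label{generic}
\det(\nu_\Gamma|n|n')\ne0\quad\text{for all facets $\Gamma$ and all distinct }n,n'\in\Ncal.
\end{align}
By Fubini's theorem, we may fix such an orientation. Let $R_\Gamma$ be the relative orientation of the neighbor across $\Gamma$, and define the linear functional
\begin{align*}
\mu_\Gamma(A)=\sigma_{\nu_\Gamma}(R_\Gamma):A,\qquad A\in\Dcal.
\end{align*}
By convexity, different facets have different neighbors, so the rotations $R_\Gamma$ are independent and Haar-distributed. Lemma~\ref{lem:neighbor} shows that almost surely $\mu_\Gamma(M_n)\ne0$ for all $\Gamma$ and $n$. It also shows that the classes $[\mu_\Gamma]$ in the projective line of $\Dcal^\ast$, which are determined by the kernels, have laws without atoms. Being independent, these classes are almost surely pairwise distinct.
\medskip

\textit{Step 2: The waves are polynomials.} Let $u$ solve~\eqref{inclusion}, and represent $e(u)$ in $G$ by~\eqref{waves}. In view of~\eqref{generic}, the map $x\mapsto x\cdot n$ sends the relative interior of $\Gamma$ onto an open interval $I_{n,\Gamma}\subset I_n$. For a disc $B$ compactly contained in this relative interior and small $|t|$, the expression $f_n((x+t\nu_\Gamma)\cdot n)$ is therefore a distribution on $B$ that depends continuously on $t$. Since $\sigma_{\nu_\Gamma}(R_\Gamma):e(u)=0$ in the neighbor, Lemma~\ref{lem:jump} yields
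\begin{align}\label{facet}
\sum_{n\in\Ncal}\mu_\Gamma(M_n)f_n(x\cdot n)+\mu_\Gamma(q(x))=0\quad\text{in the relative interior of }\Gamma.
\end{align}

Fix $n$ and differentiate~\eqref{facet} once in each of the five tangential directions $\nu_\Gamma\times n'$ with $n'\ne n$. This removes all terms but one, and~\eqref{generic} implies that $f_n^{(5)}=0$ on $I_{n,\Gamma}$. These intervals cover $I_n$ as $\Gamma$ varies. Indeed, for $t\in I_n$, the plane $\{x\cdot n=t\}$ meets $\partial G$ in infinitely many points, only finitely many of which lie on edges. Hence, each $f_n$ is a polynomial of degree at most four.
\medskip

\textit{Step 3: Exclusion of the degrees four and three.} Let $d\in\{3,4\}$, suppose that all $f_n$ have degree at most $d$, and let $z_n$ be their coefficients of degree $d$. The leading part of~\eqref{facet} is
\begin{align}\label{leading}
\sum_{n\in\Ncal}\mu_\Gamma(M_n)\,z_n(x\cdot n)^d=0\quad\text{for all }x\in\nu_\Gamma^\perp.
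\end{align}
For two fixed facets $\Gamma\ne\Gamma'$, this gives a linear system for $z\in\R^6$, each row of which depends linearly on $\mu_\Gamma$ or on $\mu_{\Gamma'}$.

We claim that the system has rank six for the particular functionals $\mu_\Gamma(A)=A_{11}$ and $\mu_{\Gamma'}(A)=A_{22}$. In that case, \eqref{leading} contains only the four normals involving $e_1$, respectively $e_2$. By~\eqref{generic}, the corresponding linear forms are pairwise non-proportional on the plane in question. Their $d$-th powers are then linearly independent, by Vandermonde's determinant and $d\ge3$. Every twin normal involves $e_1$ or $e_2$, so $z=0$.

Consequently, some $6\times6$ minor of the system is a non-zero polynomial, homogeneous in each of $\mu_\Gamma$ and $\mu_{\Gamma'}$. For all but finitely many $[\mu_\Gamma]$, it vanishes for only finitely many $[\mu_{\Gamma'}]$. By Step~1, the system thus has rank six almost surely. Applying this for $d=4$ and then for $d=3$, we find that $e(u)$ is a polynomial of degree at most two in $G$.
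\medskip

\textit{Step 4: Conclusion.} By~\eqref{facet}, this polynomial satisfies $\mu_\Gamma(e(u))=0$ on each facet $\Gamma$. On an edge, it is annihilated by two linearly independent functionals on the two-dimensional space $\Dcal$, so it vanishes there. In the plane of a facet, it then vanishes on at least three distinct lines, and hence identically. Finally, a polynomial of degree at most two that vanishes on at least four distinct planes is zero.
\end{proof}

\begin{remark}
The proof involves only one grain and its neighbors at a time. Theorem~\ref{theo:rigid} therefore holds almost surely for any random orientations whose finite-dimensional laws are absolutely continuous, however correlated or textured they are. The argument relies on Lemma~\ref{lem:waves} and does not cover $\Mcal^{\rm tri}$.
\end{remark}

\section{On the Taylor bound in the geometrically nonlinear theory}\label{sec:nonlinear}

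By Lemma~\ref{lem:hull} in the appendix, a tetragonal crystal tolerates off-diagonal strains of order $\delta^2$. This allows us to stop after finitely many laminations, provided that the errors are uniformly small. We therefore need a laminate that consists of operators of rank at most one even in its transition layers.

\begin{lemma}[A smooth laminate]\label{lem:smooth}
There are $n_1,\ldots,n_{10}\in\Z^3\setminus\{0\}$ and smooth maps $g_k:\Tbb^k\to\Lin(\Sbb,n_k^\perp)$, each with mean zero in its last variable, such that the operator
\begin{align*}
T(t)E=E+\sum_{k=1}^{10}\bigl(g_k(t_1,\ldots,t_k)E\bigr)\odot n_k
\end{align*}
has rank at most one for every $t\in\Tbb^{10}$.
\end{lemma}

\begin{proof}
Let $h,\tilde h\in C^\infty(\Tbb)$ have mean one and disjoint supports. We apply Lemma~\ref{lem:frames} to the frames $a_i=e_i$ and $b_j=\frac23(1,1,1)^T-e_j$. Label the first four variables as $t_{ij}$ with $i,j\in\{1,2\}$, and let $S_1,\ldots,S_4$ be the operators $S_{ij}(h(t_{ij}),\tilde h(t_{ij}))$. The compact sets
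\begin{align*}
Y_a=\bigcup_{j=1}^2\{t\in\Tbb^4:t_{1j},t_{2j}\in\supp\tilde h\},\qquad
Y_b=\bigcup_{i=1}^2\{t\in\Tbb^4:t_{i1},t_{i2}\in\supp h\}
\end{align*}
are disjoint, since at a common point some $t_{ij}$ would lie in both supports. By~\eqref{products}, the range of $S_4\cdots S_1$ lies in $\Ocal_a$ outside $Y_b$, and in $\Ocal_b$ outside $Y_a$. Choose $\chi_a,\chi_b\in C^\infty(\Tbb^4)$ with disjoint supports such that $\chi_f=1$ on $Y_f$ for $f\in\{a,b\}$.

Any two of the three shears $f_i\odot f_j$ with $i<j$ lie in a common space $\Vcal_{f_l}$. Together with the coordinates $E\mapsto2Ef_i\cdot f_j$, they define a splitter that preserves $\Ocal_f$ and the third coordinate. This gives three splitters for each frame. We call them $S_5,\ldots,S_{10}$ and evaluate $S_k$ at
\begin{align*}
p=1+\chi_f\,(h(t_k)-1),\qquad p'=1+\chi_f\,(\tilde h(t_k)-1),
\end{align*}
where $f$ is the frame to which $S_k$ belongs.

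Let $T=S_{10}\cdots S_1$. On $Y_f$, the splitters of the other frame equal $\Id$, and those of $f$ annihilate at least one out of any two coordinates of $\Ocal_f$. Outside $Y_a\cup Y_b$, the range of $S_4\cdots S_1$ lies in the line $\Ocal_a\cap\Ocal_b$. In all cases, $T$ has rank at most one.

Finally, $T=\Id+\sum_k(S_k-\Id)S_{k-1}\cdots S_1$. The $k$-th summand depends only on $t_1,\ldots,t_k$, has mean zero in $t_k$, and has its range in $\Vcal_{n_k}$, where $n_k$ is the normal of $S_k$. All normals are rational and can be rescaled to lie in $\Z^3$.
\end{proof}

We fix these objects once and for all, and regard the maps $g_k$ as functions on $\Tbb^{10}$. The next lemma realizes $T$ by exactly incompressible deformations.

\begin{lemma}\label{lem:flow}
For every $\eta\in(0,1]$ there are $N_1,\ldots,N_{10}\in\N$ such that $\tau(x)=(N_kn_k\cdot x)_{k=1}^{10}$ satisfies
\begin{align}\label{mean}
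\Bigl\|\int_{(0,1)^3}T(\tau(x))\dd x-\Id\Bigr\|\le\eta
\end{align}
and the following holds. For each $E\in\Sbb$ with $|E|\le1$, there is a smooth map $y:\R^3\to\R^3$ such that $y-\exp(E)x$ is $\Z^3$-periodic, $\det\nabla y=1$, and
\begin{align}\label{metric}
\bigl|\nabla y^T\nabla y-I-2T(\tau)E\bigr|\lesssim|E|^2+\eta\quad\text{in }\R^3.
\end{align}
\end{lemma}

\begin{proof}
We start from $y_0(x)=\exp(E)x$. Suppose that $N_1,\ldots,N_{k-1}$ and $y_{k-1}$ have been constructed, with $y_{k-1}$ smooth in $(x,E)$. Write $n=n_k$ and
\begin{align*}
g(x,t)=g_k(N_1n_1\cdot x,\ldots,N_{k-1}n_{k-1}\cdot x,t)E\in n^\perp.
\end{align*}
Let $H(x,\cdot)$ be the periodic solution to $\partial_t^2H=g$ with mean zero. For $N\in\N$, the field
\begin{align*}
v(x)=\frac1{N^2|n|^2}\Div\bigl[H(x,Nn\cdot x)\otimes n-n\otimes H(x,Nn\cdot x)\bigr]
\end{align*}
is periodic and divergence-free. As $H\cdot n=0$, it equals $(N^{-1}\partial_tH+N^{-2}\tilde H)(x,Nn\cdot x)$ with a smooth periodic $\tilde H$ that does not depend on $N$. Hence, uniformly in $x$ and $E$,
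\begin{align*}
v=O(N^{-1}),\qquad v\cdot n=O(N^{-2}),\qquad\nabla v(x)=g(x,Nn\cdot x)\otimes n+O(N^{-1}).
\end{align*}

Let $\Phi_\theta$, $0\le\theta\le1$, be the flow of $v$, which preserves volume and commutes with integer translations. By the first two estimates, both $x$ and $Nn\cdot x$ change only by $O(N^{-1})$ along a trajectory. Thus, $\nabla v(\Phi_\theta(x))=g(x,Nn\cdot x)\otimes n+O(N^{-1})$. Since $\partial_\theta\nabla\Phi_\theta=\nabla v(\Phi_\theta)\nabla\Phi_\theta$ and $(g\otimes n)^2=0$, Gronwall's inequality gives $\nabla\Phi_1(x)=I+g(x,Nn\cdot x)\otimes n+O(N^{-1})$. For $y_k=y_{k-1}\circ\Phi_1$, it follows that
\begin{align*}
\nabla y_k(x)=\nabla y_{k-1}(x)\bigl(I+g(x,Nn\cdot x)\otimes n\bigr)+O(N^{-1}).
\end{align*}
Moreover, the mean of $g(x,Nn\cdot x)$ over the unit cube tends to zero as $N\to\infty$, by the Riemann--Lebesgue lemma.

Choosing $N=N_k$ large enough in each step, we obtain~\eqref{mean} and, for $y=y_{10}$,
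\begin{align*}
\bigl|\nabla y-\exp(E)(I+G_1)\cdots(I+G_{10})\bigr|\le\eta,\qquad G_k=(g_k(\tau)E)\otimes n_k.
\end{align*}
As $|G_k|\lesssim|E|$, this implies $|\nabla y-I-E-\sum_kG_k|\lesssim|E|^2+\eta$, and~\eqref{metric} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nonlinear}]
\textit{Step 1: The texture.} Let $\kappa\in(0,1)$ be an absolute constant to be specified, and apply Lemma~\ref{lem:flow} with $\eta=\kappa^2\delta^2$. Choose $L$ so large that $\|T(\tau(x))-T(\tau(z))\|\le\eta$ whenever $x$ lies in a cube of the grid $L^{-1}\Z^3$ with center $z$. The range of $T(\tau(z))$ consists of multiples of one symmetric matrix. We can therefore assign to each cube, periodically, an orientation $R$ with
\begin{align}\label{diagonal}
R^T\bigl(T(\tau(z))E\bigr)R\in\Dcal\quad\text{for all }E\in\Sbb.
\end{align}

\textit{Step 2: Recoverable strains.} Let $|E|\le\kappa|\delta|$, and let $y$ be as in Lemma~\ref{lem:flow}. By~\eqref{metric} and~\eqref{diagonal}, the matrix $C=(\nabla y\,R_\ast)^T(\nabla y\,R_\ast)$ satisfies
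\begin{align*}
|C_{ii}-1|\lesssim\kappa|\delta|\qquad\text{and}\qquad|C_{ij}|\lesssim\kappa^2\delta^2\quad\text{for }i\ne j.
\end{align*}
If $\kappa$ is small enough, Lemma~\ref{lem:hull}\,$a)$ shows that $\nabla y\,R_\ast\in\Kcal_\delta^\qc$. Using the maps $Qy$, we conclude that $Q\exp(E)\in\Fcal_\delta(R_\ast)$ for all $Q\in\SO(3)$. By the polar decomposition, this is the first inclusion.
\medskip

\textit{Step 3: The Taylor bound.} Let $F\in\Tcal_\delta(R_\ast)$ and $A=F^TF-I$. According to Lemma~\ref{lem:hull}\,$b)$, we have $|A|\lesssim|\delta|$, and the off-diagonal entries of $R_\ast^TAR_\ast$ are $\lesssim\delta^2$ in modulus. Diagonal matrices commute, so~\eqref{diagonal} gives the commutator estimate
\begin{align*}
\bigl|[A,T(\tau(x))E]\bigr|\lesssim\delta^2|E|\quad\text{for a.e.~$x$ and all }E\in\Sbb.
\end{align*}
Averaging with the help of~\eqref{mean} yields $|[A,E]|\lesssim\delta^2|E|$. No non-zero element of $\Sbb$ commutes with all of $\Sbb$. By the equivalence of norms on $\Sbb$, the trace-free part of $A$ thus has norm $\lesssim\delta^2$. Finally, $\det(I+A)=1$ implies $|\tr A|\lesssim|A|^2\lesssim\delta^2$. Hence, $\dist(F,\SO(3))\le|A|\lesssim\delta^2$.
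\end{proof}

\appendix
\section{Estimates for three tetragonal wells}

Recall that $\Kcal_\delta^\qc$ consists of all $F$ with $W(F)\le\max_{\Kcal_\delta}W$ for every quasiconvex function $W:\R^{3\times3}\to\R$. This set lies in $\Sl(3)$ and contains the quasiconvex hull of each of its compact subsets, in particular the segment between any two of its rank-one connected elements. It is invariant under left multiplication by rotations and under conjugation by permutation matrices.

We use the solution of the two-well problem by Ball \& James~\cite{BJ92}. For $\alpha,\beta,\mu>0$, the quasiconvex hull of $\SO(3)\diag(\alpha,\beta,\mu)\cup\SO(3)\diag(\beta,\alpha,\mu)$ is
\begin{align}\label{twowell}
\bigl\{F:\det F=\alpha\beta\mu,\ F^TFe_3=\mu^2e_3,\ |F(e_1\pm e_2)|^2\le\alpha^2+\beta^2\bigr\}.
\end{align}
Part $a)$ below is an anisotropic variant of the result of Dolzmann \& Kirchheim~\cite{DK03}, and its diagonal case is contained in the work of Peigney~\cite{Pei13}. For outer bounds related to part $b)$, see~\cite{BG26}.

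\begin{lemma}\label{lem:hull}
For $F\in\Sl(3)$ and $C=F^TF$, let $\rho(F)=\max_{i\ne j}\max\{|C_{ii}-1|,|C_{ij}|^{1/2}\}$. There is an absolute constant $c_0>0$ such that the following holds for $0<|\delta|\le1$.

$a)$ If $\rho(F)\le c_0|\delta|$, then $F\in\Kcal_\delta^\qc$.

$b)$ If $F\in\Kcal_\delta^\qc$, then $\rho(F)\lesssim|\delta|$.
\end{lemma}

\begin{proof}
\textit{Step 1: Diagonal matrices.} The set of all $d\in\R^3$ with $\exp(\diag d)\in\Kcal_\delta^\qc$ is invariant under permutations. By~\eqref{twowell} and the convexity of the exponential function, it contains, along with $d$, the segment from $d$ to any vector obtained by exchanging two entries. Starting from $(2\delta,-\delta,-\delta)$, we reach first $(d_1,\delta-d_1,-\delta)$ and then $(d_1,d_2,d_3)$, whenever $d_1+d_2+d_3=0$ and $|d_i|\le|\delta|/2$ for all $i$. This proves $a)$ if $C$ is diagonal.
\medskip

\textit{Step 2: Removal of off-diagonal entries.} Let $\rho(F)$ be small and $C_{ij}\ne0$ for some $i\ne j$. Set $n=e_i-\sgn(C_{ij})e_j$, and choose a unit vector $p\in\operatorname{span}\{e_i,e_j\}$ such that $a=C^{-1}p$ is orthogonal to $n$. Then $a\cdot p\ge\frac12$ and $|p\cdot n|=|(p-a)\cdot n|\lesssim\rho(F)$. The rank-one line $F_t=F(I+t\,a\otimes n)$ lies in $\Sl(3)$, and
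\begin{align*}
F_t^TF_t=C+2t\,p\odot n+t^2(a\cdot p)\,n\otimes n.
\end{align*}
Only entries with both indices in $\{i,j\}$ depend on $t$, and
\begin{align*}
(F_t^TF_t)_{ij}=\sgn(C_{ij})\bigl(|C_{ij}|-t\,p\cdot n-t^2a\cdot p\bigr).
\end{align*}
This expression has zeros $t_-<0<t_+$ with $|t_\pm|\lesssim\rho(F)$. Thus, $F$ lies on a rank-one segment whose endpoints satisfy $\rho(F_{t_\pm})\lesssim\rho(F)$ and have one more vanishing pair of off-diagonal entries in $F_t^TF_t$. After at most three rounds, Step~1 applies to all endpoints if $c_0$ is small. This proves $a)$.
\medskip

\textit{Step 3: The outer bound.} Let $F\in\Kcal_\delta^\qc$. The functions $F\mapsto|Fv|^2$ are convex, so $|Fv|\le\exp(2|\delta|)|v|$ for all $v$. Together with $\det F=1$, this gives $|C-I|\lesssim|\delta|$. For $v\in\{\pm1\}^3$, we obtain in the same way that
\begin{align*}
\tr C+2\sum_{i<j}v_iv_jC_{ij}\le\exp(4\delta)+2\exp(-2\delta).
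\end{align*}
The right-hand side exceeds $3$ by an amount $\lesssim\delta^2$, while $\tr C\ge3$ because $\det C=1$. Averaging over the sign of one entry of $v$ yields $|C_{ij}|\lesssim\delta^2$ for $i\ne j$.
\end{proof}

\end{document}
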